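\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large Convergence and Landau pole of the leading infrared logarithms
for the $\sigma$-model on a Riemann manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that the series of leading infrared logarithms (LLs) of the four
dimensional $\sigma$-model has a non-zero radius of convergence for every target
manifold. The radius is bounded on both sides by the curvature, with constants
independent of the dimension, and it is finite unless the curvature vanishes at
the vacuum. When one eigenvalue of the curvature dominates, we find the LL
coefficients of all partial waves at large loop order.

\smallskip\noindent
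We also solve the recursion of the $SU(\infty)$ principal chiral field at large
order, with the full mixing of partial waves. Its leading singularities are a
scalar Landau pole, which we locate to better than one per cent, and a logarithmic
branch point.
\end{abstract}

\section{Introduction}

In a {\it renormalizable} theory with one coupling the leading logarithms (LLs)
form a geometric series, whose sum has a Landau pole. In a {\it non-renormalizable}
effective theory every loop brings new operators, and it is not evident that the
LL series converges at all.

One-loop diagrams determine all LLs of such a theory \cite{BC}. For massless
theories this fact was turned into a non-linear recursion in Ref.~\cite{Kivel}, and
the recursion was derived from unitarity, analyticity and crossing in
Ref.~\cite{KPV}. Polyakov and Vladimirov \cite{PV} extended it to the
$\sigma$-model with an arbitrary target manifold. They also reduced the
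$SU(\infty)$ principal chiral field to one scalar recursion. They left both
equations unsolved.

Later work has tabulated the coefficients of the $O(N)$ and $SU(N)$ models
\cite{AGWW} and has extended the method to subleading logarithms for the sphere
\cite{AGMMS}. An argument for a Landau pole in higher dimensional $\phi^4$ theory
was given in Ref.~\cite{Kazakov}. Exact sums are known for the $O(\infty)$ model,
and for two dimensional or simplified recursions in which the infinite tower of
partial waves is absent \cite{PSSV,LPSS}. Section~3 of Ref.~\cite{PSSV} poses the
problem of finding the nearest singularities, and hence the large-order behaviour,
for the true four dimensional recursion. It also reports an earlier argument that
for $SU(\infty)$ the mixing is negligible in the $S$-wave at large order. We know
of no proof even of convergence. The difficulty is that the mixing matrix has
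entries which grow exponentially with the loop order.

Here we control the mixing by a weighted estimate, and we use it to analyse the
recursions of Ref.~\cite{PV} without truncation. These recursions are our input,
and all statements below concern their solutions.

Section~\ref{general} contains the general results: the curvature bounds
(\ref{radius}), valid for every manifold, and the large-order solution (\ref{pole}).
Section~\ref{SN} applies them to the sphere. The $SU(\infty)$ model has no small
parameter and needs a separate argument. Its large-order solution is
Eq.~(\ref{planar}) of Section~\ref{suoo}.

\section{The LL series for an arbitrary Riemann manifold}
\label{general}

Consider the action $\int d^4x\,\frac12 g_{ab}(\phi)\partial_\mu\phi^a
\partial_\mu\phi^b$. Let $R_{abcd}$ be the Riemann tensor at the vacuum, in an
orthonormal frame. We fix its sign so that $R_{1221}$ is the sectional curvature;
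the other choice only reverses the sign of the variable $x$ below. In the LL
approximation the $2\to2$ amplitude is
\begin{equation}\label{amp}
A=s\sum_{n\ge1}x^{n-1}\sum_{l=0}^n\omega_{nl}P_l(\cos\vartheta),
\qquad x=\frac{s}{16\pi^2}\ln\frac{\mu^2}{s},
\end{equation}
where $n-1$ counts the loops and
\[
(\omega_{10})_{abcd}=-\tfrac12(R_{acbd}+R_{adbc}),\qquad
(\omega_{11})_{abcd}=\tfrac12R_{abcd}.
\]
We read a tensor $T_{abcd}$ as a matrix with row $(a,b)$ and column $(d,c)$, and write
\[
(TT')_{abcd}=T_{ab\alpha\beta}T'_{\beta\alpha cd},\qquad
T^t_{abcd}=T_{adcb},\qquad T^u_{abcd}=T_{acbd}.
\]
At order $n$ the bracket $\av{\cdots}$ is the mean over the $n-1$ pairs $i,j\ge1$
with $i+j=n$, and $m=\min(i,j)$. For any real $x_0\ne0$ put
\[
a_{nl}=\frac{x_0^n\,\omega_{nl}}{2(2l+1)} .
\]
The recursion of Ref.~\cite{PV} then reads, for $n\ge2$,
\begin{equation}\label{rec}
\begin{gathered}
a_{nl}=b_{nl}+c_{nl},\qquad b_{nl}=\av{a_{il}a_{jl}},\\
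c_{nl}=\sum_{l'}\frac{2l'+1}{2l+1}\,\Omega_n^{l'l}
\left(b_{nl'}^t+(-1)^{l+l'}b_{nl'}^u\right).
\end{gathered}
\end{equation}
The crossing matrix is defined by
\begin{equation}\label{Omega}
t^nP_{l'}(1+2s/t)=\sum_{l=0}^n\Omega_n^{l'l}\,s^nP_l(1+2t/s).
\end{equation}
The $\omega_{nl}$ are real symmetric matrices, and they acquire the factor $(-1)^l$
under $a\leftrightarrow b$ and under $c\leftrightarrow d$ \cite{PV}.

\paragraph{Two estimates.}
Let $|T|$ be the operator norm of the matrix $T$. Singling out one index makes $T$
a map from vectors to tensors of rank three. Let $\nu(T)$ be the largest of the
four operator norms obtained in this way. In particular $\nu(R)^2$ is the largest
eigenvalue of $R_{a\alpha\beta\gamma}R_{b\alpha\beta\gamma}$. The norm
\[
\|T\|=\max\left(|T|,|T^t|,|T^u|,\nu(T)\right)
\]
is invariant under permutations of the indices.

We bound a contraction by writing it as a composition of operators, as in
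Ref.~\cite{MS}. The map $(a,d)\to(b,c)$ defined by $TT'$ consists of
$T:a\to(b,\alpha,\beta)$ followed by $T':(\beta,\alpha,d)\to c$. Hence
\begin{equation}\label{cross}
|(TT')^t|\le\nu(T)\nu(T'),\qquad\hbox{and likewise}\qquad
|(TT')^u|\le\nu(T)\nu(T').
\end{equation}
In the same way, the norm of $TT'$ with $a$ or $b$ singled out is at most
$\nu(T)|T'|$, and with $c$ or $d$ singled out it is at most $|T|\nu(T')$. Using the
symmetry $i\leftrightarrow j$ of the mean, we get
\begin{equation}\label{subm}
\|TT'\|\le\|T\|\,\|T'\|,\qquad \nu(b_{nl})\le\av{\nu(a_{il})\,|a_{jl}|}.
\end{equation}

Next we introduce weights for the partial waves:
\[
\tau_{nl}=\frac{n!^2}{(n-l)!\,(n+l+1)!},\qquad
w_{nl}=(n+1)\tau_{nl}=\prod_{k=0}^{l-1}\frac{n-k}{n+k+2}.
\]
The Legendre expansion of a power gives
\begin{equation}\label{row}
\Omega_n^{0l}=(-1)^{n+l}(2l+1)\tau_{nl},\qquad \sum_l(2l+1)\tau_{nl}=1 .
\end{equation}
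The weight $w_{nl}$ is at most $1$ and increases with $n$. So
$\gamma_l=w_{il}w_{jl}/w_{nl}$ is at most $w_{ml}$, and
\begin{equation}\label{gamma}
\gamma_l\le1,\qquad \sum_l(2l+1)\gamma_l\le m+1 .
\end{equation}

\begin{lemma}\label{L1}
For $0\le l,l'\le n$ one has $|\Omega_n^{l'l}|\le\tau_{nl}/w_{nl'}$.
\end{lemma}

A relation of $\Omega_n$ to $SL(2)$ was noted in Ref.~\cite{Kivel}, and
Ref.~\cite{KPV} expressed it as a balanced ${}_4F_3$ series. The proof below treats
it as a rescaled Racah coefficient, by classical spinor calculus.

\begin{proof}
Take four two-component spinors $\lambda_1,\dots,\lambda_4$ with skew products
$[ij]$. Put $s=[12][34]$ and $t=[14][23]$, so that $s+t=[13][24]$. A homogeneous
polynomial of degree $n$ in $s,t$ is then an $SU(2)$ invariant tensor with four
indices of spin $n/2$. Read it as a matrix with row $(1,2)$ and column $(4,3)$.
Indices are raised by a unitary matrix, which changes no norm.

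The polynomial $t^n$ is the identity matrix. The polynomial
\[
s^nP_l(1+2t/s)=s^{n-l}\sum_k\binom lk^2t^k(s+t)^{l-k}
\]
is proportional to $s^{n-l}$ times the contraction of the symmetrized products
$\lambda_1^l\lambda_2^l$ and $\lambda_3^l\lambda_4^l$. It therefore carries spin $l$
in the channel $(1,2)$. By Eq.~(\ref{Omega}) with $l'=0$, the orthogonal projector
on spin $l$ is $E_l=\Omega_n^{0l}s^nP_l(1+2t/s)$.

The exchange $2\leftrightarrow4$ sends $(s,t)$ to $(-t,-s)$. It turns $E_{l'}$ into
\[
(-1)^n\,\Omega_n^{0l'}\sum_l\frac{\Omega_n^{l'l}}{\Omega_n^{0l}}\,E_l .
\]
Since $E_{l'}=E_{l'}^2$, Eq.~(\ref{cross}) bounds the norm of this matrix by
$\nu(E_{l'})^2$. This is the norm of a partial trace of $E_{l'}$, which equals
$(2l'+1)/(n+1)$ by Schur's lemma. The coefficient of each $E_l$ obeys the same
bound, and Eq.~(\ref{row}) gives the claim.
\end{proof}

For each of our norms it follows that
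\begin{equation}\label{cbound}
{\rm norm}(c_{nl})\le\frac{w_{nl}}{n+1}\sum_{l'}\frac{2l'+1}{w_{nl'}}
\left({\rm norm}(b^t_{nl'})+{\rm norm}(b^u_{nl'})\right).
\end{equation}

\paragraph{Radius of convergence.}
Define $r$ by $1/r=\limsup_n\max_l|\omega_{nl}|^{1/n}$. This is the radius within
which the series (\ref{amp}) converges uniformly in the physical scattering angle.

\begin{theorem}\label{T1}
Let the target be any Riemann manifold with $R\ne0$ at the vacuum, and let $K$ be
the largest modulus of its sectional curvatures there. Then for all $n$ and $l$
\[
\|\omega_{nl}\|\le(2l+1)\,w_{nl}\,(7/6)^{n-1}\|R\|^n,
\]
and
\begin{equation}\label{radius}
\frac{6}{7\|R\|}\le r\le\frac2K .
\end{equation}
\end{theorem}

\begin{proof}
Take $x_0=1$ and $k_n=\max_l\|a_{nl}\|/w_{nl}$, so that $k_1\le\|R\|/2$.
Eqs.~(\ref{subm}), (\ref{gamma}) and (\ref{cbound}) give
\[
k_n\le\av{\Big(1+\frac{2(m+1)}{n+1}\Big)k_ik_j}\le\frac73\av{k_ik_j}.
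\]
By induction $k_n\le k_1(7k_1/3)^{n-1}$. This proves the bound on $\omega_{nl}$ and
the lower bound on $r$.

For the upper bound we first show that $\sum k_nx^n$ converges for all $|x|<r$. Let
$\mu_i=\max_l\|a_{il}\|$. We repeat the estimate, using now $w_{jl}\le w_{nl}$ and
$a_{il}=0$ for $l>i$. The result is $k_n\le\av{(2i+3)\mu_ik_j}$. Comparison with the
corresponding linear differential equation gives
\[
\sum_nk_n|x|^{n-1}\le k_1\exp\sum_i\frac{2i+3}{i}\,\mu_i|x|^i<\infty
\qquad(|x|<r).
\]
By Lemma~\ref{L1} we may therefore interchange the sums over $n$ and $l'$ in the
generating function of Eq.~(\ref{rec}). Put $W_l(x)=\sum_n\omega_{nl}x^n$ and use
$\Omega_n^{l0}=\int_0^1(-y)^nP_l(1-2/y)\,dy$. For $|x|<r$ we obtain
\[
2(xW_0'-W_0)=W_0^2+\sum_l\int_0^1\!dy\,\frac{P_l(1-2/y)}{2l+1}
\Big[(W_l^2)^t+(-1)^l(W_l^2)^u\Big](-xy).
\]

Let the orthonormal vectors $e_1,e_2$ span a plane of sectional curvature $\pm K$.
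Put $e=(e_1+ie_2)/\sqrt2$ and
$f(x)=x^{-1}\langle e\otimes e|W_0(x)|e\otimes e\rangle$. Then $f(0)=-R_{1221}=\mp K$.
For real argument $W_l$ is Hermitian. The expectation value of $(W_l^2)^u$ in the
state $e\otimes e$ is $|W_l\,e\otimes\bar e|^2$. That of $(W_l^2)^t$ is
\[
\langle e\otimes\bar e|W_l^2|\bar e\otimes e\rangle=(-1)^l|W_l\,e\otimes\bar e|^2 .
\]
Thus, for real $x$,
\[
x^2f'(x)=\frac12|W_0(x)\,e\otimes e|^2+\sum_l\int_0^1\!dy\,
\frac{P_l(2/y-1)}{2l+1}\,|W_l(-xy)\,e\otimes\bar e|^2 .
\]
Since $2/y-1\ge1$, every term of the sum is non-negative.\footnote{For a related
positivity of one-loop running in the forward limit, see Ref.~\cite{LRS}.} The
Cauchy--Schwarz inequality now gives $f'\ge f^2/2$ on $(-r,r)$. If $f(0)=K$, such a
function cannot stay finite on $[0,2/K]$. If $f(0)=-K$, it cannot stay finite on
$[-2/K,0]$. Hence $r\le2/K$.
\end{proof}

Thus no sign of the curvature removes the Landau scale. For a two dimensional
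target $\|R\|=2K$, so $3/7\le Kr\le2$.

\paragraph{Large loop order.}
We now identify the nearest singularity when one eigenvalue of the curvature
dominates. No isometry is assumed.

\begin{theorem}\label{T2}
For each $\theta<1$ there is $\epsilon_0>0$, independent of the manifold and of its
dimension, with the following property. Suppose that $\omega_{10}$ has a simple
eigenvalue $\lambda\ne0$, that its other eigenvalues and those of $\omega_{11}/3$
have modulus at most $\theta|\lambda|$, and that
$\epsilon=\nu(R)/|\lambda|\le\epsilon_0$. Then there are a real number
$x_0=(2/\lambda)(1+O(\epsilon^2))$ and a real symmetric unit tensor $v_{ab}$ such
that, with $\Pi_{abcd}=v_{ab}v_{cd}$ and uniformly in $0\le l\le n$,
\begin{equation}\label{pole}
\omega_{nl}=\frac{2}{x_0^n}\left\{\delta_{l0}\Big[\Pi+O\Big(\frac1n\Big)\Big]
+\Omega_n^{0l}\Big[\Pi^t+(-1)^l\Pi^u+O\Big(\frac{\ln n}{n}\Big)\Big]\right\}.
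\end{equation}
\end{theorem}

We first treat one partial wave with a prescribed crossed term. In the rest of this
section $C$ denotes constants which depend only on $\theta$.

\begin{lemma}\label{L2}
Let $M,c_2,c_3,\dots$ be real symmetric matrices with $|c_n|\le\delta/n$. Define
$a_1=gM$ and $a_n=\av{a_ia_j}+c_n$. For $\delta\le\delta_0(\theta)$ the following holds.

{\rm(a)} If $|gM|\le(1+\theta)/2$, then $|a_n|\le C/n$.

{\rm(b)} Suppose that $1$ is a simple eigenvalue of $M$ and that the others lie in
$[-\theta,\theta]$. Then there is a real $g=1+O(\delta)$ for which
$|a_n-\Pi|\le C/n$, with $\Pi$ an orthogonal projector of rank one. This $g$ is
continuous under termwise convergence of the $c_n$.
\end{lemma}

\begin{proof}
The series $F=\sum a_ny^{n-1}$ obeys $F'=F^2+V$, where $V=\sum(n-1)c_ny^{n-2}$ has
coefficients of norm at most $\delta$. Therefore $F=-\psi'\psi^{-1}$ with
\[
\psi''=-V\psi,\qquad\psi(0)=1,\qquad\psi'(0)=-gM .
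\]
Let $\cal B$ be the Banach space of matrix series $\varphi=\sum\varphi_ny^n$ with
norm $\sup(n+1)^2|\varphi_n|$. Multiplication in $\cal B$ is bounded by an absolute
constant. The coefficients of $V\varphi$ are at most $\delta\sum|\varphi_n|$. So
multiplying by $V$ and integrating twice is an operator of norm $O(\delta)$ on
$\cal B$, and $\psi=1-ygM+O(\delta)$ in $\cal B$.

In case (a) it follows that $\psi^{-1}$ is bounded in $\cal B$. The coefficients of
$\psi'$, and hence those of $F$, are $O(1/n)$.

For (b) we construct a solution $\chi=(1-y)h$ of $\chi''=-V\chi$ with $h_0=1$.
Write $Vh=\sum p_ky^k$, put $p_{-1}=0$, and require for $n\ge1$
\begin{equation}\label{h}
h_n=\sum_{k\ge n-1}\frac{2p_k}{(k+1)(k+2)(k+3)}-\frac{p_{n-2}}{n(n+1)} .
\end{equation}
This implies $n(n-1)(h_n-h_{n-1})=p_{n-3}-p_{n-2}$ for $n\ge2$, which is the
equation for $\chi$. The right side of Eq.~(\ref{h}) is an operator of norm
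$O(\delta)$ on $\cal B$, so there is a solution $h=1+O(\delta)$.

Let $S=-\chi'(0)=1-h_1$. The real matrix $S^{-1}M=M+O(\delta)$ has a simple real
eigenvalue $1/g=1+O(\delta)$, with a real unit eigenvector $v$. Dominated
convergence in the Neumann series for $h$ shows that $S$, and so $g$, is continuous
in the $c_n$. The vectors $\psi v$ and $\chi v$ have the same initial data and
therefore coincide. With $P=vv^T$ we obtain
\[
\psi=\varphi\,(1-yP),\qquad \varphi=hP+\psi(1-P)=1-y(M-P_0)+O(\delta),
\]
where $P_0$ is the eigenprojector of $M$ for the eigenvalue $1$. Since
$|M-P_0|\le\theta$, the series $\varphi^{-1}$ is bounded in $\cal B$. Finally,
\[
F=\frac{\varphi P\varphi^{-1}}{1-y}-\varphi'\varphi^{-1}.
\]
Hence $a_n=\Pi+O(1/n)$ with $\Pi=\varphi(1)P\varphi(1)^{-1}$. This idempotent of
rank one is symmetric, because it is the limit of the $a_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
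Put $x_0=2g/\lambda$, so that $a_{10}=gM$ with $M=\omega_{10}/\lambda$. Fix a small
$\delta$. For each $g$ take the true coefficients $c_{n0}(g)$, and scale down to norm
$\delta/n$ those which are larger. Lemma~\ref{L2}(b) assigns to this sequence a
number $1+O(\delta)$ which is continuous in $g$. By the intermediate value theorem
this map has a fixed point $g$. For this $g$ we prove by induction that
\begin{equation}\label{box}
|c_{nl}|\le\delta\,w_{nl}/n ,
\end{equation}
so that no coefficient was in fact scaled down.

Assume Eq.~(\ref{box}) at the orders $k<n$. Then
\begin{equation}\label{abound}
|a_{kl}-\delta_{l0}\Pi|\le C\,w_{kl}/k\qquad(k<n).
\end{equation}
For $l=0$ this is Lemma~\ref{L2}(b). For $l=1$ it is Lemma~\ref{L2}(a), with the
crossed terms set to zero from order $n$ on; note that $w_{k1}\ge1/3$. For $l\ge2$
we have $a_{1l}=0$, and $|a_{kl}|\le2\delta w_{kl}/k$ follows by induction from
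$\gamma_l\le1$ and $ij\ge k/2$, provided $\delta\le1/8$.

Let $\nu_k=\max_l\nu(a_{kl})/w_{kl}$, so that $\nu_1\le2\epsilon$.
Eqs.~(\ref{subm}), (\ref{gamma}), (\ref{cbound}) and (\ref{abound}) give, at order $k$,
\[
\frac{\nu(a_{kl})}{w_{kl}}
\le\av{\nu_i\Big(\delta_{l0}+\frac Cj\Big)}
+\frac2{k+1}\av{\nu_i\Big(1+C\,\frac{m+1}{j}\Big)}
\le\av{\nu_i\Big(\delta_{l0}+\frac{C'}j\Big)}.
\]
Thus $\sum\nu_ky^{k-1}$ is majorized termwise by
$\nu_1(1-y)^{-1}\exp(C'\sum_jy^j/j^2)$, whose coefficients are at most $C\epsilon$.
Substituting this bound back, we find
\[
\nu(a_{kl})\le C\epsilon\,w_{kl}\left(\delta_{l0}+\frac{\ln2k}{k}\right).
\]
Now we apply Eq.~(\ref{cbound}) in the operator norm and use Eq.~(\ref{cross}):
\[
|c_{nl}|\le\frac{C\epsilon^2w_{nl}}{n}
\av{1+(m+1)\frac{\ln2i\,\ln2j}{ij}}\le\frac{C_1\epsilon^2w_{nl}}{n}.
\]
The constant $C_1$ depends only on $\theta$. The choice $\delta=C_1\epsilon^2$ closes
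the induction when $\epsilon$ is small.

Eq.~(\ref{abound}) therefore holds at all orders. It gives
$b_{n0}=\Pi+O(\ln n/n)$, and $b_{nl}=O(\tau_{nl}\ln n/n)$ for $l\ge1$. By
Eq.~(\ref{gamma}) it also gives $\sum_{l\ge1}(2l+1)|b_{nl}|/w_{nl}=O(1/n)$. For a
fixed manifold all our norms are equivalent. So by Lemma~\ref{L1} the terms
$l'\ge1$ contribute $O(\tau_{nl}/n)$ to $c_{nl}$, and the term $l'=0$ yields
Eq.~(\ref{pole}).
\end{proof}

The first term of Eq.~(\ref{pole}) sums to the pole $2\Pi/(1-x/x_0)$ of $W_0$, up to
logarithmic corrections. It has the form of the exchange of one scalar coupled to
$v_{ab}$, and its residue has a universal normalization. The second term describes
the same exchange in the crossed channels. For even $l\ge2$ it makes $W_l$ diverge
like $\ln(1+x/x_0)$ as $x\to-x_0$.

\section{The Landau pole for a sphere $S^N$}
\label{SN}

For a sphere of radius $F$ we have
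$R_{abcd}=(\delta_{ad}\delta_{bc}-\delta_{ac}\delta_{bd})/F^2$. The $O(N)$ singlet is
an eigenvector of $\omega_{10}$ with $\lambda=(N-1)/F^2$. All other eigenvalues of
$\omega_{10}$ and $\omega_{11}$ have modulus at most $1/F^2$, and
$\epsilon^2=2/(N-1)$. For $N\ge3$ one finds $\|R\|=\lambda$, so Theorem~\ref{T1} gives
\[
\frac{6F^2}{7(N-1)}\le r\le2F^2 .
\]
The case $N=3$ is massless $\pi\pi$ scattering.

Theorem~\ref{T2} applies to every sufficiently large finite $N$. It gives
$r\|R\|\to2$, so the constant $6/7$ in Eq.~(\ref{radius}) cannot be raised above $2$.
The hypotheses are stable under small changes of $R$, so the pole survives small
deformations of the metric which break all isometries.

We can also compute the first correction to the position of the pole. By $O(N)$
invariance $\Pi=\delta_{ab}\delta_{cd}/N$, and $g$ is the singlet component of
$1-h_1$. Let $c_n$ be the singlet component of $c_{n0}$. Eq.~(\ref{h}) with
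$\delta=O(1/N)$ gives
\begin{equation}\label{gN}
g=1-2\sum_{n\ge2}\frac{c_n}{n(n+1)}+O(N^{-2}).
\end{equation}
At fixed $n$ the leading large $N$ solution is the sum of the bubble chains in the
three channels \cite{Kivel}:
\[
a_{nl}\simeq\delta_{l0}\Pi+\frac{(-1)^{n+l}\tau_{nl}}{N}
\left(\delta_{ad}\delta_{bc}+(-1)^l\delta_{ac}\delta_{bd}\right).
\]
Insert it in Eq.~(\ref{rec}). The square of the second term is of order $N^{-2}$,
but crossing turns it into $\delta_{ab}\delta_{cd}=N\Pi$, so it must be kept. We get
\begin{equation}\label{cN}
\begin{split}
\lim_{N\to\infty}Nc_n&=2\Omega_n^{00}
+4(-1)^n\sum_l(2l+1)\Omega_n^{l0}\av{\tau_{il}\tau_{jl}}\\
&=\frac{2(-1)^n}{n+1}+4\av{B_{ij}^2},\qquad B_{ij}=\frac{i!\,j!}{(n+1)!}.
\end{split}
\end{equation}
Here we used $\Omega_n^{l0}=(-1)^{n+l}/((n+1)w_{nl})$, which is the
Pfaff--Saalsch\"utz sum, and Dougall's ${}_5F_4$ sum in the form
\[
\sum_l(-1)^l(2l+1)\gamma_l=\frac{i!\,(i+1)!\,j!\,(j+1)!}{n!\,(n+1)!}.
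\]
By Eq.~(\ref{box}) we may take the limit term by term in Eq.~(\ref{gN}). Since
$x_0=2gF^2/(N-1)$, the result is
\begin{equation}\label{shift}
\begin{gathered}
x_0=\frac{2F^2}{N}\left(1+\frac{\zeta}{N}+o\Big(\frac1N\Big)\right),\\
\zeta=\frac{\pi^2}{3}-8(1-\ln2)-8\sum_{n\ge2}\frac{\av{B_{ij}^2}}{n(n+1)}\approx0.792 .
\end{gathered}
\end{equation}

Ref.~\cite{Kivel} observed that the $1/N$ expansion of the LL coefficients contains
terms $n/N$ and fails for $n\sim N$. The factor $x_0^{-n}$ in Eq.~(\ref{pole}) resums
these terms. The slope quoted there is $\zeta$ without its last sum. That sum is
needed for agreement with the exact coefficients in the same paper.\footnote{At
$g=1$ the relative $1/N$ coefficient of the forward amplitude is
$-n+N(b_n-1)+2\av{B_{ij}}$, where $b_n$ is the singlet component of $b_{n0}$. With
Eq.~(\ref{cN}) this is $-5/3$, $-37/18$, $-287/90$ for $n=2,3,4$, as in Table~A of
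Ref.~\cite{Kivel}.}

\section{Principal chiral field, $SU(\infty)$ at large order}
\label{suoo}

For the $SU(N)$ principal chiral field $\epsilon$ stays of order one as
$N\to\infty$, so Theorem~\ref{T2} gives no information. Measure $x$ in units of
$2F^2/N$. According to Ref.~\cite{PV}, the planar LL coefficients are expressed
through numbers $\rho_{nl}$ with $\rho_{10}=\rho_{11}=1$ and
\begin{equation}\label{rho}
\rho_{nl}=\frac12\sum_{l'}\frac{\av{\rho_{il'}\rho_{jl'}}}{2l'+1}
\left(\delta^{l'l}+\Omega_n^{l'l}\right).
\end{equation}

\begin{theorem}\label{T3}
There is a number $x_0$ with $1.99\le x_0\le2.015$ such that, uniformly in
$0\le l\le n$,
\begin{equation}\label{planar}
\rho_{nl}=\frac{2}{x_0^n}\left[\delta_{l0}
+\frac{(-1)^{n+l}(2l+1)\,n!^2}{(n-l)!\,(n+l+1)!}
\left(1+O\Big(\frac{\ln n}{n}\Big)\right)\right].
\end{equation}
For all $n\ge2$ and $l\ge1$ the factor $1+O(\ln n/n)$ lies between $0$ and $1.52$.
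\end{theorem}

The proof is a shooting argument: we tune $x_0$ so that the rescaled $S$-wave stays
close to $1$ at all orders. Put $x_0=2g$ with $g\in I=[0.995,\,1.0075]$, and
$a_{nl}=x_0^n\rho_{nl}/(2(2l+1))$. As before, $b_{nl}=\av{a_{il}a_{jl}}$. By
Lemma~\ref{L1} and Eq.~(\ref{row}), the recursion (\ref{rho}) takes the form
\begin{equation}\label{d}
\begin{gathered}
a_{nl}=b_{nl}+(-1)^{n+l}\tau_{nl}(1+d_{nl}),\\
|d_{nl}|\le|b_{n0}-1|+\eta_n,\qquad
\eta_n=\sum_{l\ge1}(2l+1)\frac{|b_{nl}|}{w_{nl}} .
\end{gathered}
\end{equation}
Call an order $n\ge3$ {\it good} if $|b_{n0}-1|+\eta_n\le0.3$.

\paragraph{Step 1: the waves with $l\ge1$.}
Write $a_{nl}=(-1)^{n+l}\tau_{nl}z_{nl}$. Then
\begin{equation}\label{z}
z_{nl}=1+d_{nl}+(-1)^l\beta_{nl},\qquad
\beta_{nl}=\av{\varphi_lz_{il}z_{jl}},\qquad
\varphi_l=\frac{\tau_{il}\tau_{jl}}{\tau_{nl}},
\end{equation}
and $\eta_n=\sum_{l\ge1}(2l+1)|\beta_{nl}|/(n+1)$. The starting values are
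$z_{11}=2g\le2.02$, $z_{21}=0$ and $z_{22}=4g^2/3$.

Both $\tau_{il}$ and $\tau_{jl}/\tau_{nl}$ decrease with $l$, so $\varphi_l$ does too.
Moreover
\[
\frac1{\tau_{n1}}=n+3+\frac2n\ge6,\qquad
\frac1{\tau_{n2}}=n+7+\frac{18n+6}{n(n-1)}\ge16.8 .
\]
The last term of each expression decreases with $n$. It follows that
\[
\varphi_1\le\tau_{i1}+\tau_{j1}-3\tau_{i1}\tau_{j1}\le\tfrac14,\qquad
\varphi_2\le\tau_{i2}+\tau_{j2}-7\tau_{i2}\tau_{j2}\le0.0943 .
\]

We claim that if the orders $3,\dots,n$ are good, then for $2\le k\le n$
\begin{equation}\label{zbox}
0\le z_{kl}\le1.3\quad(l\ {\rm odd}),\qquad
0\le z_{kl}\le1.52\quad(l\ {\rm even}).
\end{equation}
Indeed, these bounds below order $k\ge3$ give
$0\le\beta_{k1}\le2.02\cdot1.3/4<0.7$, and
$0\le\beta_{kl}\le0.0943\cdot1.52^2<0.218$ for $l\ge2$. Eq.~(\ref{z}) then reproduces
them at order $k$. It matters here that $\beta_{kl}$ enters the odd waves with a
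minus sign.

Next let $n\ge12$, and suppose only that the orders $3,\dots,n-1$ are good. One of
$i,j$ is at least $6$, and $\tau_{61}=3/28$, so $\varphi_1\le1/6+3/56<0.221$. Since
$z_{11}+z_{21}\le2\cdot1.3$, we get $\beta_{n1}\le0.221\cdot1.3^2<0.374$.

For the other waves, Eq.~(\ref{row}) gives
$\sum_{l\ge2}(2l+1)\tau_{ml}=(m+3)\tau_{m2}$. Hence
$\sum_{l\ge2}(2l+1)\varphi_l\le(m+3)\varphi_2$. The sum of $m+3$ over
$2\le i\le n-2$ is at most $n^2/4+3n-11$. Therefore
\begin{equation}\label{eta}
\eta_n\le\frac{3\cdot0.374}{n+1}+0.218\,\frac{n^2/4+3n-11}{n^2-1}<0.18
\qquad(n\ge12),
\end{equation}
because both terms are largest at $n=12$.

\paragraph{Step 2: the first eleven orders.}
Iterating Eq.~(\ref{rho}) by hand at $g=1$ gives the rounded values below. For other
$g$, row $n$ is multiplied by $g^n$. Blank entries are zero or are not needed. The
waves $l=4,5$ are included in the calculation but not shown.
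\[
\begin{array}{r|rrrr|rr}
n&a_{n0}&3a_{n1}&5a_{n2}&7a_{n3}&b_{n0}&\eta_n\\ \hline
1&1&1&&&&\\
2&1.1111&0&0.2222&&1&\\
3&0.8333&0.5000&-0.2778&0.0556&1.1111&0\\
4&1.1295&-0.2225&0.2551&-0.0960&0.9671&0.178\\
5&0.8506&0.3423&-0.3217&0.1460&1.0277&0.069\\
6&1.1120&-0.2329&0.2828&-0.1560&0.9811&0.102\\
7&0.8708&0.2621&-0.3099&0.1906&0.9994&0.071\\
8&1.0922&-0.2100&0.2797&-0.1882&0.9866&0.077\\
9&0.8858&0.2143&-0.2869&&0.9868&0.065\\
10&1.0750&-0.1854&&&0.9873&0.065\\
11&0.8967&&&&0.9798&0.059
\end{array}
\]
As an independent check, for $n\le7$ the entry $3a_{n1}$ equals $2^{2n-1}$ times the
coefficient of $N^n$ in Table~3 of Ref.~\cite{AGWW}.

The table shows that the orders $3,\dots,11$ are good throughout $I$. Put
$e_n=a_{n0}-1$. At the left and right ends of $I$, respectively,
\begin{equation}\label{ends}
\sum_{n\le11}e_n=-0.461,\ \ 0.354,\qquad\quad
\sum_{n\le11}e_n^2=0.164,\ \ 0.166,
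\end{equation}
with errors below $0.002$. Each $e_n^2$ is convex in $g$ where $a_{n0}\ge1/2$. So
$\sum_{n\le11}e_n^2\le0.17$ on all of $I$.

\paragraph{Step 3: the $S$-wave.}
Define
\[
\sigma_n=\frac2n\sum_{k\le n}e_k,\qquad Q_n=\av{e_ie_j},\qquad
q_n=Q_n+\frac{(-1)^n(1+d_{n0})}{n+1}.
\]
Then Eq.~(\ref{d}) for $l=0$ becomes
\begin{equation}\label{S}
b_{n0}=1+\sigma_{n-1}+Q_n,\quad e_n=\sigma_{n-1}+q_n,\quad
\frac{\sigma_n}{n+1}=\frac{\sigma_{n-1}}{n}+\frac{2q_n}{n(n+1)} .
\end{equation}
The last equation has the growing mode $\sigma_n\propto n+1$, which the choice of
$g$ must remove. We subtract the known alternating source by setting
\[
\xi_n=\frac{\sigma_n}{n+1}+2\sum_{k>n}\frac{(-1)^k}{k(k+1)^2},\qquad
\Delta_n=\frac{0.3}{(n+1)^2}+\frac{0.42}{n(n+1)} .
\]
For $n\ge11$, the bound $|\xi_n|\le\Delta_n$ implies
\begin{equation}\label{sigma}
|\sigma_n|\le\frac{0.3}{n+1}+\frac{0.42}{n}+\frac{2}{(n+2)^2}\le\frac1n .
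\end{equation}

We construct closed intervals $I\supset I_{11}\supset I_{12}\supset\cdots$ such that
on $I_n$:
\begin{itemize}
\item[(i)] the orders $3,\dots,n$ are good;
\item[(ii)] $|\xi_n|\le\Delta_n$, and $\xi_n$ takes the values $-\Delta_n$ and
$\Delta_n$ at the two ends;
\item[(iii)] $\sum_{k\le n}e_k^2\le0.42$.
\end{itemize}
For $n=11$ we have $\Delta_{11}<0.0053$, and the second term of $\xi_{11}$ lies
between $0$ and $0.001$. By Eq.~(\ref{ends}), $\xi_{11}<-0.0059$ at the left end of
$I$ and $\xi_{11}>0.0053$ at the right end. So $I_{11}$ exists by continuity.

Let $n\ge12$ and $g\in I_{n-1}$. By (iii) and the Cauchy--Schwarz inequality,
$|Q_n|\le0.42/(n-1)$. Eqs.~(\ref{S}) and (\ref{sigma}) give
\[
|b_{n0}-1|\le\frac{0.3}{n}+\frac{0.84}{n-1}+\frac{2}{(n+1)^2}<0.12 .
\]
Together with Eq.~(\ref{eta}) this shows that order $n$ is good, which is (i).
Consequently
\[
|\xi_n-\xi_{n-1}|\le\frac{2}{n(n+1)}\left(\frac{0.3}{n+1}+\frac{0.42}{n-1}\right)
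\le\Delta_{n-1}-\Delta_n .
\]
Thus $\xi_n\le-\Delta_n$ at one end of $I_{n-1}$ and $\xi_n\ge\Delta_n$ at the other.
This gives a subinterval $I_n$ with property (ii).

For (iii) we use an inequality of Hardy type. Since
$2e_k-\sigma_{k-1}=k(\sigma_k-\sigma_{k-1})$,
\[
e_k^2-q_k^2=k\,\sigma_{k-1}(\sigma_k-\sigma_{k-1})
\le\tfrac k2\,\sigma_k^2-\tfrac{k-1}2\,\sigma_{k-1}^2 .
\]
Sum this over $12\le k\le n$. In this range
$|q_k|\le\bar q_k=1.3/(k+1)+0.42/(k-1)$. On $I_n$ the boundary term obeys
$\frac n2\sigma_n^2\le\frac1{2n}\le\sum_{k>n}\bar q_k^2$. Minkowski's inequality and
$\sum_{k\ge p}k^{-2}\le1/(p-\frac12)$ now give
\[
\sum_{k\le n}e_k^2\le0.17+\sum_{k\ge12}\bar q_k^2
\le0.17+\left(\frac{1.3}{\sqrt{12.5}}+\frac{0.42}{\sqrt{10.5}}\right)^2<0.42 .
\]
This completes the construction.

\paragraph{Step 4: the error term.}
Take $g$ in the intersection of all the $I_n$. Then Eq.~(\ref{zbox}) holds at every
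order $k\ge2$, and $\sigma_n$, $e_n$ and $b_{n0}-1$ are $O(1/n)$. Hence
$Q_n=O(\ln n/n^2)$. Eq.~(\ref{gamma}) gives
\[
\eta_n\le{\rm const}\,\av{\frac{m+1}{(i+1)(j+1)}}=O(1/n),
\]
so $d_{nl}=O(1/n)$ uniformly in $l$. From $\varphi_l\le\tau_{i1}+\tau_{j1}$ we get
$\beta_{nl}=O(\ln n/n)$. Eq.~(\ref{z}) now proves Eq.~(\ref{planar}) for $l\ge1$.

For $l=0$ the same estimates give $\xi_n-\xi_{n-1}=O(\ln n/n^4)$. Since $\xi_n\to0$,
it follows that $\sigma_n=O(\ln n/n^2)$. Therefore
$e_n=(-1)^n/(n+1)+O(\ln n/n^2)$, and Theorem~\ref{T3} is proved. \qed

\medskip
Summing Eq.~(\ref{planar}) at fixed $l$, we obtain
\begin{equation}\label{sum}
\sum_n\rho_{nl}x^n=\frac{2\delta_{l0}}{1-x/x_0}
-2(-1)^l(2l+1)\ln\Big(1+\frac{x}{x_0}\Big)+G_l(x),
\end{equation}
where $G_l$ is analytic for $|x|<x_0$ and continuous for $|x|\le x_0$. All partial
waves have the same radius of convergence, and only the $S$-wave has a pole term
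there. Without the crossing term in Eq.~(\ref{rho}) the pole would lie at $x=2$
\cite{PV}. So mixing moves it by less than one per cent, which makes precise the
expectation reported in Ref.~\cite{PSSV}.

Mixing does change the analytic structure. Because of the logarithm in
Eq.~(\ref{sum}), no partial wave is meromorphic in the $x$-plane. The $SU(\infty)$
model is therefore not quasi-renormalizable in the strict sense of Ref.~\cite{PSSV}.
The same holds for the models of Theorem~\ref{T2}.

\section{Conclusions and open problems}

The recursion of Ref.~\cite{PV} defines a convergent series for every target
manifold, with the curvature bounds (\ref{radius}) on its Landau scale. For manifolds
with a dominant curvature eigenvalue, and for the $SU(\infty)$ principal chiral
field, the large-order coefficients of all partial waves are those of one scalar
exchange, Eqs.~(\ref{pole}) and (\ref{planar}).

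We have not found a closed form for $\rho_{nl}$ or for $x_0$. We have not evaluated
$\epsilon_0$, so for $S^3$ we prove convergence but not the pole form. The pole is a
property of the LL sum, and we do not claim that it is a particle of the full
theory. The next problem is to continue Eq.~(\ref{sum}) beyond $|x|=x_0$ and to see
whether poles of higher spin follow the scalar one.

\begin{thebibliography}{99}
\bibitem{BC} M.~B\"uchler and G.~Colangelo, Eur.\ Phys.\ J.\ C {\bf 32} (2003) 427,
arXiv:hep-ph/0309049.
\bibitem{Kivel} N.~Kivel, M.~V.~Polyakov and A.~Vladimirov,
Phys.\ Rev.\ Lett.\ {\bf 101} (2008) 262001, arXiv:0809.3236.
\bibitem{KPV} J.~Koschinski, M.~V.~Polyakov and A.~A.~Vladimirov,
Phys.\ Rev.\ D {\bf 82} (2010) 014014, arXiv:1004.2197.
\bibitem{PV} M.~V.~Polyakov and A.~A.~Vladimirov,
Theor.\ Math.\ Phys.\ {\bf 169} (2011) 1499, arXiv:1012.4205.
\bibitem{AGWW} B.~Ananthanarayan, S.~Ghosh, A.~Vladimirov and D.~Wyler,
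arXiv:1803.07013.
\bibitem{AGMMS} N.~W.~Ariston, M.~Giroux, N.~McLoughlin, S.~Mizera and J.~Staunton,
arXiv:2612.27340.
\bibitem{Kazakov} D.~I.~Kazakov, arXiv:1904.08690.
\bibitem{PSSV} M.~V.~Polyakov, K.~M.~Semenov-Tian-Shansky, A.~O.~Smirnov and
A.~A.~Vladimirov, arXiv:1811.08449.
\bibitem{LPSS} J.~Linzen, M.~V.~Polyakov, K.~M.~Semenov-Tian-Shansky and
N.~S.~Sokolova, arXiv:1811.12289.
\bibitem{MS} J.~A.~Mingo and R.~Speicher, J.\ Funct.\ Anal.\ {\bf 262} (2012) 2272.
\bibitem{LRS} Y.-P.~Liao, J.~Roosmale Nepveu and C.-H.~Shen, arXiv:2505.02910.
\end{thebibliography}

\end{document}
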